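# On Equivalence and Confluence in Pure Type Systems with η-Laws

Claude

*Autonomous unpublished manuscript*

## Abstract

When definitional equality is generated by β alone, the syntactic meta-theory of every pure type system follows from the Church–Rosser property of an untyped reduction. Adding η-laws destroys this property. The methods that have replaced it either require normalization, or establish particular inversion principles without characterizing equality.

We show that one untyped, confluent rewriting system with seven rules characterizes judgmental equality in every pure type system with dependent functions, dependent pairs, a unit type, and their η-laws. Neither normalization nor functionality is assumed. The system treats η-expansion at a type as a term former, and orients its idempotence law as a copying rule. We deduce an equivalent presentation of each of these theories by untyped conversion, together with strengthening and subject reduction for βη. All proofs are elementary inductions on terms and derivations.

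## 1 Introduction

Definitional equality in a dependent type theory can be specified in two ways. It can be a typed judgment, which is what semantics requires. It can also be convertibility in a confluent rewriting system on raw terms, which gives control over the intermediate terms of an equality proof. For β-equality the two agree in every pure type system [Bar92]. This was proved by Adams [Ada06] for functional systems and by Siles and Herbelin [SH12] in general.

With η, the second description has been missing. Raw βη-reduction is not confluent, because $\lambda x{:}A.(\lambda y{:}B.y)\,x$ has two reducts with different domains. Geuvers [Geu92] recovered confluence on the well-typed terms of functional, normalizing systems. With Type : Type and raw βη-conversion it fails even on well-typed terms [GW94, BC06]. Surjective pairing is not left-linear and breaks confluence without any help from domains [Klo80]. The law for the unit type cannot be recognized from the shape of a term at all.

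Harper and Pfenning [HP05] therefore gave up reduction in favor of a type-directed algorithm, which they proved correct for LF by a logical relation. They asked whether this can be carried over to the Calculus of Constructions, and named two obstacles. Injectivity of products is needed before much else has been proved, and η-long forms are not stable under substitution.

Most later treatments of η rely on normalization. Liu and Weirich [LW26] handle surjective pairing by confluence on strongly normalizing terms, and Felicissimo and Winterhalter [FW26] apply confluence to a limited form of η. Carneiro et al. [CCF+26] recently removed normalization from the proof of injectivity, using a domain model for Type : Type with η. Such a model does not distinguish divergent terms, so it does not characterize equality. They point out that it is unclear even what an untyped presentation of their theory should be. Slattery and Sterling [SS26] likewise observe that rewriting has not scaled to the η-law for dependent pairs.

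In this paper we give such a presentation. We add to raw terms an *expander* $A\langle M\rangle$, which performs one layer of η-expansion when the outermost former of $A$ is known. A translation $[\![M]\!]_\Gamma$ wraps each variable in the expander of its declared type. Our main result, Theorem 19, is that for terms $M$ and $N$ of type $A$,

$$\Gamma\vdash M=N:A \quad\text{iff}\quad [\![M]\!]_\Gamma \text{ and } [\![N]\!]_\Gamma \text{ have a common reduct.}$$

The rewrite rules are unconditional and do not depend on the axioms or rules of the type system.

An expander at a variable type waits until that variable is instantiated, which deals with the instability of long forms. Substitution then stacks expanders, so $A\langle A\langle M\rangle\rangle$ must be convertible with $A\langle M\rangle$. As a contraction this law is not left-linear. The essential step is to orient it in the other direction. It then commutes with all the other rules.

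The equations for expanders are those of Scott's interpretation of types as retractions [Sco76], a version of which also underlies [CCF+26]. Reading η as an expansion is well established [JG95], and Støvring [Stø06] reversed surjective pairing to obtain a confluent untyped calculus. Dowek, Huet and Werner [DHW93] mark terms with their types to define long forms. Goguen [Gog05] translates βη into β by full expansion, in theories where such expansions exist. To postpone injectivity we use labelled eliminations, following [Ada06, SH12].

Section 2 defines the type theory. Section 3 presents the rewriting system and proves it confluent. Sections 4 and 5 prove completeness and soundness. Section 6 derives the untyped presentation and strengthening. Section 7 shows that type-directed comparison decides equality whenever the theory normalizes.

## 2 Pure Type Systems with η-Laws

### 2.1 Syntax

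A *specification* consists of a set $\mathcal S$ of sorts, axioms $\mathcal A\subseteq\mathcal S^2$, rules $\mathcal R_\Pi,\mathcal R_\Sigma\subseteq\mathcal S^3$, and a set $\mathcal U\subseteq\mathcal S$ of sorts containing the unit type. We fix an arbitrary specification. Ordinary pure type systems have $\mathcal R_\Sigma=\mathcal U=\emptyset$.

$$
\begin{array}{lrcl}
\text{Families} & \ell &::=& x{:}A.B\\
\text{Terms} & M,N,A,B &::=& x\mid s\mid \Pi\ell\mid \lambda x{:}A.M\mid M\,N\mid \Sigma\ell\mid (M,N)_\ell\mid \pi_1M\mid\pi_2M\mid \mathbf 1\mid\star\\
\text{Contexts} & \Gamma &::=& \cdot\mid\Gamma,x{:}A
\end{array}
$$

Terms are taken up to renaming of bound variables, and a context declares each variable at most once. Throughout, $\ell$ stands for $x{:}A.B$, and similarly with primes or subscripts. We write $B[N]$ for $B[N/x]$, and $Q$ for either $\Pi$ or $\Sigma$.

The two components of a family count as immediate subterms of the term carrying it. The *local context* of an occurrence is $\Gamma$ extended by $x{:}A$ for each binder in whose scope the occurrence lies.

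### 2.2 Typing Rules

We write $\Gamma\vdash_Q\ell:s_3$ for the three premises $\Gamma\vdash A:s_1$, $\ \Gamma,x{:}A\vdash B:s_2$ and $(s_1,s_2,s_3)\in\mathcal R_Q$. We omit $s_3$ when it is not used.

$$
\frac{}{\vdash\cdot}\qquad
\frac{\Gamma\vdash A:s}{\vdash\Gamma,x{:}A}\qquad
\frac{\vdash\Gamma\quad x{:}A\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{\vdash\Gamma\quad(s,s')\in\mathcal A}{\Gamma\vdash s:s'}
$$

$$
\frac{\vdash\Gamma\quad s\in\mathcal U}{\Gamma\vdash\mathbf 1:s}\qquad
\frac{\vdash\Gamma\quad s\in\mathcal U}{\Gamma\vdash\star:\mathbf 1}\qquad
\frac{\Gamma\vdash_Q\ell:s}{\Gamma\vdash Q\ell:s}\qquad
\frac{\Gamma\vdash M:A\quad\Gamma\vdash A=B:s}{\Gamma\vdash M:B}
$$

$$
\frac{\Gamma\vdash_\Pi\ell\quad\Gamma,x{:}A\vdash M:B}{\Gamma\vdash\lambda x{:}A.M:\Pi\ell}\qquad
\frac{\Gamma\vdash_\Pi\ell\quad\Gamma\vdash M:\Pi\ell\quad\Gamma\vdash N:A}{\Gamma\vdash M\,N:B[N]}
$$

$$
\frac{\Gamma\vdash_\Sigma\ell\quad\Gamma\vdash M:A\quad\Gamma\vdash N:B[M]}{\Gamma\vdash(M,N)_\ell:\Sigma\ell}\qquad
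\frac{\Gamma\vdash_\Sigma\ell\quad\Gamma\vdash M:\Sigma\ell}{\Gamma\vdash\pi_1M:A}\qquad
\frac{\Gamma\vdash_\Sigma\ell\quad\Gamma\vdash M:\Sigma\ell}{\Gamma\vdash\pi_2M:B[\pi_1M]}
$$

### 2.3 Definitional Equality

The judgment $\Gamma\vdash M=N:A$ is reflexive on terms of type $A$, symmetric, transitive, and closed under conversion of $A$.

Each compound term former has a congruence rule, obtained from its typing rule. Every premise whose subject $P$ is an immediate subterm becomes an equation $P=P'$ in the same context and at the same type. The conclusion equates the original term with the primed one, at the original type.

The axioms are as follows, all in context $\Gamma$.

| Equation | Premises |
|---|---|
| $(\lambda x{:}A.M)\,N=M[N]:B[N]$ | $\vdash_\Pi\ell$; $\ x{:}A\vdash M:B$; $\ N:A$ |
| $\pi_1(M,N)_\ell=M:A$ and $\pi_2(M,N)_\ell=N:B[M]$ | $\vdash_\Sigma\ell$; $\ M:A$; $\ N:B[M]$ |
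| $M=\lambda x{:}A.\,M\,x:\Pi\ell$ | $\vdash_\Pi\ell$; $\ M:\Pi\ell$ |
| $M=(\pi_1M,\pi_2M)_\ell:\Sigma\ell$ | $\vdash_\Sigma\ell$; $\ M:\Sigma\ell$ |
| $M=\star:\mathbf 1$ | $M:\mathbf 1$ |

We call this the *pure theory*.

### 2.4 Elementary Properties

A term $A$ is *sorted* in $\Gamma$ if $\Gamma\vdash A:s$ for some $s$. It is a *type* if it is sorted or is itself a sort. Since a type may have several sorts, we write $\Gamma\vdash A\cong B$ when $A$ and $B$ are linked by zero or more equations, each at some sort. The conversion rules extend to $\cong$ by iteration.

**Lemma 1 (Elementary Properties)**

1. *(Weakening, substitution) Judgments are preserved by inserting a sorted declaration, and by substituting a term of type $A$ for a variable $x{:}A$.*
2. *(Context conversion) A declaration $x{:}A$ may be replaced by $x{:}A'$ when $A\cong A'$.*
3. *(Functionality) If $\Gamma,x{:}A\vdash P:B$ and $\Gamma\vdash M=N:A$, then $\Gamma\vdash P[M]=P[N]:B[M]$.*
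4. *(Validity) If $\Gamma\vdash M:A$, then $\Gamma$ is valid and $A$ is a type. If $\Gamma\vdash M=N:A$, then both sides have type $A$.*
5. *(Inversion) If $\Gamma\vdash M:C$, then the typing rule for the outermost former of $M$ has an instance with derivable premises and conclusion $\Gamma\vdash M:C_0$, where $C_0\cong C$.*

**Proof:** These are the standard inductions, in the order of [HP05, §2.6]. Parts (1) and (5) are direct. Parts (2) and (3) are first proved for a single equation whose two sides are assumed well typed. Part (4) is then a simultaneous induction. In a congruence rule we retype the primed premises by (2) and (3), apply the typing rule, and convert back to the unprimed type. Finally, (4) removes the extra assumptions. No step uses injectivity. □

Types need not be unique, so we use a notion of equality that holds at all types of a term. Write $\Gamma\vdash M\rhd N$ if $M$ is typable in $\Gamma$ and $\Gamma\vdash M=N:C$ for *every* $C$ with $\Gamma\vdash M:C$.

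**Lemma 2 (Replacement)** *The relation $\rhd$ is reflexive on typable terms and transitive. Suppose $M$ is typable and $M'$ results from replacing immediate subterms $P$ by $P'$, where $P\rhd P'$ in the local context of $P$. Then $M\rhd M'$.*

**Proof:** Transitivity follows from validity. For replacement, invert a given typing of $M$, apply the corresponding congruence rule, and convert. □

## 3 A Confluent Calculus of Expanders

### 3.1 Rewrite Rules

We extend raw terms by expanders $A\langle M\rangle$, which bind more tightly than application. The following rules apply anywhere in a term.

$$
\begin{array}{lrcl}
(\beta) & (\lambda x{:}A.M)\,N &\to& M[N]\\
(\pi) & \pi_i(M_1,M_2)_\ell &\to& M_i\\
(\text{sort}) & s\langle M\rangle &\to& M\\
(\mathbf 1) & \mathbf 1\langle M\rangle &\to& \star\\
(\Pi) & (\Pi x{:}A.B)\langle M\rangle &\to& \lambda x{:}A.\ B[A\langle x\rangle]\big\langle M\ A\langle x\rangle\big\rangle\\
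(\Sigma) & (\Sigma x{:}A.B)\langle M\rangle &\to& \big(A\langle\pi_1M\rangle,\ B[A\langle\pi_1M\rangle]\langle\pi_2M\rangle\big)_{x:A.B}\\
(\text{copy}) & A\langle M\rangle &\to& A\langle A\langle M\rangle\rangle
\end{array}
$$

In $(\Pi)$ the variable $x$ is not free in $A$ or $M$. We call the first six rules *computation rules*. We write $\approx$ for the convertibility generated by all seven.

### 3.2 Confluence

**Lemma 3 (Confluence of Computation)** *The computation rules are confluent.*

**Proof:** We use the parallel reduction of Tait and Martin-Löf. Write an instance of a computation rule as $l\sigma\to r\sigma$, where $\sigma$ lists the terms filling its metavariables. Let $\Rightarrow$ be the least reflexive relation that is compatible with all term formers and has $l\sigma\Rightarrow r\sigma'$ whenever $\sigma\Rightarrow\sigma'$ componentwise. It lies between one-step and many-step computation.

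By induction, $M\Rightarrow M'$ and $N\Rightarrow N'$ imply $M[N]\Rightarrow M'[N']$. Hence $\sigma\Rightarrow\sigma'$ also implies $r\sigma\Rightarrow r\sigma'$.

We prove the diamond property by induction on the source term. If neither step contracts the root, apply the induction hypothesis to the immediate subterms. Otherwise the source is $l\sigma$ for a unique rule. The inner former of $l$ is never the root of a redex, so each reduct is $l\sigma_i$ or $r\sigma_i$ with $\sigma\Rightarrow\sigma_i$. The induction hypothesis gives $\sigma'$ with $\sigma_1,\sigma_2\Rightarrow\sigma'$, and both reducts step to $r\sigma'$. □

Let *parallel copying* $\Rrightarrow$ be the least reflexive compatible relation such that

$$T\Rrightarrow T_1,\quad T\Rrightarrow T_2,\quad P\Rrightarrow P_1\qquad\text{imply}\qquad T\langle P\rangle\Rrightarrow T_1\langle T_2\langle P_1\rangle\rangle .$$

It lies between one-step and many-step copying. It has the same substitution property as $\Rightarrow$, so $\sigma\Rrightarrow\sigma'$ implies $r\sigma\Rrightarrow r\sigma'$.

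**Lemma 4 (Confluence of Copying)** *The relation $\Rrightarrow$ has the diamond property.*

**Proof:** Define $M^+$ by $(T\langle P\rangle)^+=T^+\langle T^+\langle P^+\rangle\rangle$, and homomorphically on the other formers. We show by induction that $M\Rrightarrow N$ implies $N\Rrightarrow M^+$. If the first step copied the root expander, use compatibility twice. If it left that expander alone, copy it now. The other formers follow by compatibility. □

The next lemma is the reason for the orientation of (copy).

**Lemma 5 (Commutation)** *If $M\Rrightarrow N$ and $M\to M'$ by a computation step, then $N$ computes in zero or more steps to some $N'$ with $M'\Rrightarrow N'$.*

**Proof:** By induction on $M$. If the step lies in an immediate subterm, that subterm has one or two descendants in $N$, and we apply the induction hypothesis to each. If $M=l\sigma$ is contracted at the root and the root is not copied, then $N=l\sigma'$ with $\sigma\Rrightarrow\sigma'$, and we take $N'=r\sigma'$.

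It remains to consider $M=T\langle P\rangle$, contracted at the root, and $N=T_1\langle T_2\langle P_1\rangle\rangle$. Both $T_i$ have the same outermost former as $T$.

**Case:** $T=s$. Then $M'=P$ and $N\to^*P_1$.

**Case:** $T=\mathbf 1$. Then $M'=\star$ and $N\to\star$.

**Case:** $T=\Pi\ell$ and $T_i=\Pi\ell_i$. Put $u=A_1\langle x\rangle$ and $v=A_2\langle u\rangle$. Two $(\Pi)$ steps and one $(\beta)$ step give

$$N\to^*\lambda x{:}A_1.\ B_1[u]\big\langle B_2[v]\langle P_1\,v\rangle\big\rangle .$$

Now $A\langle x\rangle\Rrightarrow u$ and $A\langle x\rangle\Rrightarrow v$. Hence $B[A\langle x\rangle]\Rrightarrow B_1[u]$ and $B[A\langle x\rangle]\Rrightarrow B_2[v]$. So $M'$ reaches the displayed term in one parallel copying step.

**Case:** $T=\Sigma\ell$ and $T_i=\Sigma\ell_i$. Put $u=A_2\langle\pi_1P_1\rangle$ and $v=A_1\langle u\rangle$. Unfold the inner expander, then the outer one, and contract the new projections of the inner pair. This gives

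$$N\to^*\big(v,\ B_1[v]\big\langle B_2[u]\langle\pi_2P_1\rangle\big\rangle\big)_{\ell_1}.$$

Since $A\langle\pi_1P\rangle\Rrightarrow u$ and $A\langle\pi_1P\rangle\Rrightarrow v$, we conclude as before. □

**Theorem 6 (Confluence)** *The seven rules are confluent on raw terms.*

**Proof:** Lemma 5 extends by induction to any number of computation steps, and then to any number of copying steps. So the confluent relations of Lemmas 3 and 4 commute. The union of two commuting confluent relations is confluent, by the Hindley–Rosen lemma [Bar84, 3.3.5]. □

### 3.3 The Translation

For $\Gamma=\Gamma_1,x{:}A,\Gamma_2$ define

$$[\![x]\!]_\Gamma=[\![A]\!]_{\Gamma_1}\langle x\rangle .$$

Undeclared variables are left alone. On every other former, $[\![-]\!]_\Gamma$ translates each immediate subterm in its local context. The recursion is on the total size of $\Gamma$ and the term, and it does not consult any typing derivation.

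For example, the translation of $\lambda X{:}s.\lambda x{:}X.x$ reduces to $\lambda X{:}s.\lambda x{:}X.X\langle x\rangle$. Applied to $\mathbf 1$, this reduces to $\lambda x{:}\mathbf 1.\star$. Applied to $Y\to Y$, it reduces to the long form $\lambda x{:}Y{\to}Y.\lambda y{:}Y.Y\langle x\ Y\langle y\rangle\rangle$.

**Lemma 7 (Translation and Substitution)** *If $x$ does not occur in $\Gamma$, then*

$$[\![P]\!]_{\Gamma,x:A}=[\![P]\!]_\Gamma\big[\,[\![A]\!]_\Gamma\langle x\rangle\,\big]\qquad\text{and}\qquad[\![P[N]]\!]_\Gamma=[\![P]\!]_\Gamma\big[\,[\![N]\!]_\Gamma\,\big].$$

**Proof:** Append a context $\Delta$ of fresh variables throughout, using $\Delta[N]$ on the left of the second equation. Then argue by induction on the total size of $\Delta$ and $P$. □

## 4 Completeness

We now show that equal terms have convertible translations. The converse will need subject reduction, which needs injectivity for the *judgmental* equality. To break this circle we prove completeness for a restricted reduction whose steps are sound by definition. Injectivity follows, and shows that the restriction is vacuous.

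### 4.1 A Labelled Theory

The *labelled theory* differs from the pure theory in two ways.

First, eliminations are written $M@_\ell N$ and $\pi_i^\ell M$. In every typing rule and axiom, the label is the family $\ell$ of the premises. Its components are immediate subterms, so the congruence rules allow them to vary.

Second, expanders are terms. From $\Gamma\vdash A:s$ and $\Gamma\vdash M:A$ we infer both $\Gamma\vdash A\langle M\rangle:A$ and $\Gamma\vdash A\langle M\rangle=M:A$. There is a corresponding congruence rule.

Lemmas 1, 2 and 7 hold with the same proofs. The rewrite rules extend to labelled terms: $(\beta)$ and $(\pi)$ ignore labels, while $(\Pi)$ and $(\Sigma)$ label the eliminations they create with $x{:}A.B$.

We write $|M|$ for the result of deleting the labels of eliminations. We write $M^-$ for the result of also replacing each $A\langle P\rangle$ by $P$. Both operations commute with substitution.

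**Lemma 8 (Erasure)** *The operation $(-)^-$ maps derivable labelled judgments to derivable pure judgments.*

**Proof:** By induction on derivations. The rules for expanders become premises or instances of reflexivity. Every other rule becomes its pure counterpart, using validity for the premises on labels. □

Until Lemma 15, all terms and judgments are labelled. Call a term *rigid* if it is a variable, an elimination, a pair, an expander, or $\star$.

**Lemma 9 (Rigid Terms and Translation)**

1. *Any two types of a rigid term are related by $\cong$. So if $M$ is rigid and $\Gamma\vdash M=N:C$ for some $C$, then $M\rhd N$.*
2. *If $M$ is typable in $\Gamma$, then $\Gamma\vdash M\rhd[\![M]\!]_\Gamma$.*

**Proof:** For (1), the type $C_0$ given by inversion is determined by $\Gamma$ and $M$.

Part (2) follows the recursion defining the translation. For a variable $x{:}A$, the induction hypothesis and weakening give $A=[\![A]\!]:s$. Hence $x=[\![A]\!]\langle x\rangle:A$, and (1) applies. The other cases follow from Lemma 2. □

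### 4.2 Guarded Reduction

A typable redex $R$ with contractum $R'$ is *guarded* in $\Gamma$ under the following conditions.

- For $(\beta)$, with $R=(\lambda x{:}A.M)@_{\ell'}N$: we have $\Gamma\vdash N:A$, and $\Gamma\vdash R=R':C$ for some $C$.
- For $(\pi)$: we have $\Gamma\vdash R=R':C$ for some $C$.
- For the other five rules: always.

A *guarded step* $M\to_\Gamma N$ starts from a term typable in $\Gamma$, and contracts a redex that is guarded in its local context.

**Lemma 10 (Guarded Steps)**

1. *If $M\to_\Gamma N$, then $\Gamma\vdash M\rhd N$.*
2. *Guarded steps are preserved by weakening, context conversion and well-typed substitution.*
3. *A guarded redex remains a guarded redex after guarded steps below its root.*
4. *If $(\Pi\ell)\langle P\rangle$ is typable with contractum $L$, and $N:A$, then $L@_\ell N$ is a guarded redex. If $(\Sigma\ell)\langle P\rangle$ is typable with contractum $L$, then $\pi_i^\ell L$ is a guarded redex.*

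**Proof:** (1) By Lemma 2 it suffices to treat a step at the root. Every redex is rigid, so equality at one type suffices. For $(\beta)$ and $(\pi)$ this is the guard.

For a redex $T\langle P\rangle$, inversion gives $T\langle P\rangle=P:T$. This settles (sort), and also $(\mathbf 1)$ by the η-law. The expander axiom applied to $T\langle P\rangle$ settles (copy). For $(\Pi)$ we have $P=\lambda x{:}A.\,P@_\ell x:T$, and under the binder

$$P@_\ell x\ \rhd\ P@_\ell A\langle x\rangle\ \rhd\ B[A\langle x\rangle]\langle P@_\ell A\langle x\rangle\rangle .$$

For $(\Sigma)$ we apply the η-law and insert an expander on each component. The second component has type $B[A\langle\pi_1^\ell P\rangle]$ by functionality.

(2) Guards are derivable judgments, so Lemma 1 applies.

(3) Let $R=(\lambda x{:}A.M)@_{\ell'}N$, with $N:A$ and $R=M[N]:C$. Suppose one step below the root gives $R_1$, with components $A_1,M_1,N_1$. By (1), $R=R_1:C$ and $N_1:A_1$. By (2), $M[N]\to_\Gamma^*M_1[N_1]$, so $M[N]=M_1[N_1]:C$ by (1). Hence $R_1=M_1[N_1]:C$. The argument for $(\pi)$ is the same, without the substitution.

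(4) In the first case the body of $L$ has type $B[A\langle x\rangle]$, and hence type $B$ by functionality. So the β-axiom applies. In the second case $L$ is a typable pair with family $\ell$, and inversion supplies the premises of the projection axioms. □

**Theorem 11 (Guarded Confluence)** *The relation $\to_\Gamma$ is confluent on the terms typable in $\Gamma$.*

**Proof:** This set of terms is closed under $\to_\Gamma$ by Lemma 10(1). Reducing the domain of a binder changes local contexts only up to $\cong$, which does not affect guards. We check that the proof of Theorem 6 uses only guarded steps.

In Lemma 3, allow the clause $l\sigma\Rightarrow r\sigma'$ only when $l\sigma$ is guarded. By Lemma 10(3), a parallel step is then a sequence of guarded steps, performed from the inside out. The substitution property holds for well-typed substitutions, by Lemma 10(2). It is needed only for the terms $N$, $A\langle x\rangle$ and $A\langle\pi_1^\ell M\rangle$ substituted on right-hand sides. Each has type $A$, the first by the guard. In the diamond, if either step contracts $l\sigma$, then $l\sigma_1$ and $l\sigma_2$ are guarded by Lemma 10(3). So both closing steps are allowed.

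Lemma 4 involves no guards.

In Lemma 5, the redex $l\sigma'$ is guarded by Lemma 10(3). The only further $(\beta)$ and $(\pi)$ steps occur in the last two cases. Their redexes arise from those of Lemma 10(4) by weakening and by copying below the root, so they are guarded too. □

For terms typable in $\Gamma$, write $M\downarrow N$ if they have a common reduct under $\to_\Gamma$. By Theorem 11 this is an equivalence relation. By Lemma 10(2), two typable terms that differ by replacing subterms with joinable ones are joinable.

### 4.3 Equal Terms Have Joinable Translations

We abbreviate the translation of a term in its evident context by a bar.

**Theorem 12 (Guarded Completeness)**

1. *If $\Gamma\vdash M:A$ and $A$ is sorted, then $\bar A\langle\bar M\rangle\downarrow\bar M$.*
2. *If $\Gamma\vdash M=N:A$, then $\bar M\downarrow\bar N$.*

**Proof:** By simultaneous induction on derivations. By Lemma 9(2), a translated term has all the types of the original, and a translated type is $\cong$ to the original. Together with Lemma 1, this makes every term below typable. Each $(\beta)$ or $(\pi)$ step is an instance of the corresponding axiom or is covered by Lemma 10(4), so it is guarded. All displayed eliminations and pairs carry the family $\bar\ell$, which we omit.

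We use two consequences of Lemma 7, for $P$ typable in $\Gamma,x{:}A$.

- **(a)** Every free $x$ in $\bar P$ occurs as $\bar A\langle x\rangle$. Any term $W$ with this property satisfies $W\Rrightarrow W[\bar A\langle x\rangle]$.
- **(b)** If $N:A$ and $\bar A\langle\bar N\rangle\downarrow\bar N$, then $\bar P[\bar A\langle\bar N\rangle]\downarrow\bar P[\bar N]\downarrow\overline{P[N]}$. Indeed, these are the instances of $[\![P]\!]_\Gamma$ at $\bar A\langle\bar A\langle\bar N\rangle\rangle$, at $\bar A\langle\bar N\rangle$, and at $\bar N$.

We begin with the typing rules.

**Case:** Variables and expanders. The translation has the form $\bar A\langle P\rangle$, and one (copy) step suffices.

**Case:** Sorts, $\mathbf 1$, $Q\ell$ and $\star$. One (sort) or $(\mathbf 1)$ step suffices.

**Case:** Conversion from $A$ to $B$. The induction hypotheses give $\bar B\langle\bar M\rangle\downarrow\bar A\langle\bar M\rangle\downarrow\bar M$.

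**Case:** Abstraction.

$$
\begin{array}{rcll}
(\Pi\bar\ell)\langle\lambda x{:}\bar A.\bar M\rangle &\to^*& \lambda x{:}\bar A.\,(\bar B\langle\bar M\rangle)[\bar A\langle x\rangle] & \text{by }(\Pi),(\beta)\\
&\downarrow& \lambda x{:}\bar A.\,\bar B\langle\bar M\rangle & \text{by (a)}\\
&\downarrow& \lambda x{:}\bar A.\,\bar M & \text{by i.h.}
\end{array}
$$

**Case:** Application.

$$
\begin{array}{rcll}
\bar M\,\bar N &\downarrow& (\Pi\bar\ell)\langle\bar M\rangle\ \bar N & \text{by i.h. on }M\\
&\to^*& \bar B[\bar A\langle\bar N\rangle]\langle\bar M\ \bar A\langle\bar N\rangle\rangle & \text{by }(\Pi),(\beta)\\
&\downarrow& \overline{B[N]}\langle\bar M\,\bar N\rangle & \text{by i.h. on }N\text{ and (b)}
\end{array}
$$

**Case:** Pair.

$$
\begin{array}{rcll}
(\Sigma\bar\ell)\langle(\bar M,\bar N)\rangle &\to^*& (\bar A\langle\bar M\rangle,\ \bar B[\bar A\langle\bar M\rangle]\langle\bar N\rangle) & \text{by }(\Sigma),(\pi)\\
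&\downarrow& (\bar M,\ \overline{B[M]}\langle\bar N\rangle) & \text{by i.h. on }M\text{ and (b)}\\
&\downarrow& (\bar M,\bar N) & \text{by i.h. on }N
\end{array}
$$

**Case:** Projections. The induction hypothesis and $(\Sigma)$ give $\bar M\downarrow(P_1,P_2)$, where $P_1=\bar A\langle\pi_1\bar M\rangle$ and $P_2=\bar B[P_1]\langle\pi_2\bar M\rangle$. Hence $\pi_i\bar M\downarrow P_i$. For $i=1$ this is the claim. It also lets us apply (b) with $N=\pi_1M$, which gives the claim for $i=2$.

We turn to equality. Reflexivity, symmetry, transitivity and conversion are immediate. The expander axiom is part (1) for its premise.

**Case:** Congruence. The immediate subterms are joinable by the induction hypotheses, with one adjustment. A primed subterm $P'$ under a binder is translated in $\Gamma,x{:}A$ in the premise, but in $\Gamma,x{:}A'$ in the conclusion. By Lemma 7 the results differ only by occurrences of $\bar A$ and $\bar A'$, which are joinable.

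**Case:** β and projection axioms. We have $(\lambda x{:}\bar A.\bar M)\,\bar N\to\bar M[\bar N]\downarrow\overline{M[N]}$, by the induction hypothesis on $N$ and (b). Each projection axiom is a single $(\pi)$ step.

**Case:** η for functions. The induction hypothesis and $(\Pi)$ give $\bar M\downarrow\lambda x{:}\bar A.W$, where $W=\bar B[\bar A\langle x\rangle]\langle\bar M\ \bar A\langle x\rangle\rangle$. In $\Gamma,x{:}A$ we therefore have

$$\bar M\ \bar A\langle x\rangle\ \downarrow\ (\lambda x{:}\bar A.W)\ \bar A\langle x\rangle\ \to\ W[\bar A\langle x\rangle]\ \downarrow\ W,$$

the last step by (a). So $\bar M\downarrow\lambda x{:}\bar A.\,\bar M\ \bar A\langle x\rangle$, which is the translation of $\lambda x{:}A.\,M\,x$.

**Case:** η for pairs. As in the case of projections, $\bar M\downarrow(P_1,P_2)\downarrow(\pi_1\bar M,\pi_2\bar M)$.

**Case:** η for the unit type. We have $\bar M\downarrow\mathbf 1\langle\bar M\rangle\to\star$. □

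### 4.4 Removing Guards and Labels

Write $\ell_1\rhd\ell$ if $\Gamma\vdash A_1\rhd A$ and $\Gamma,x{:}A_1\vdash B_1\rhd B$.

**Lemma 13 (Injectivity)** *Among types of the forms $s$, $\mathbf 1$, $\Pi\ell$ and $\Sigma\ell$, two that are related by $\cong$ have the same form, and related sorts are identical. If $Q\ell_1\cong Q\ell_2$, then $\ell_1\rhd\ell$ and $\ell_2\rhd\ell$ for some $\ell$.*

**Proof:** If the two types are identical, there is nothing to prove. Otherwise their translations have a common guarded reduct, by Theorem 12. Translation and reduction preserve the listed outermost formers. For $Q\ell_1$ and $Q\ell_2$ the common reduct is some $Q\ell$, reached componentwise. Lemmas 9(2) and 10(1) give $\ell_i\rhd\ell$. □

**Lemma 14 (Subject Reduction)** *Every typable redex is guarded. Hence if $M$ is typable and $M\to^*N$, then $M\rhd N$.*

**Proof:** Let $R=(\lambda x{:}A_1.M)@_{\ell_2}N$ be typable. Inversion gives $N:A_2$, and a family $\ell_1=x{:}A_1.B_1$ with $\Gamma,x{:}A_1\vdash M:B_1$ and $\Pi\ell_1\cong\Pi\ell_2$. Take $\ell$ from Lemma 13. Then $A_1\cong A\cong A_2$, so $N:A_1$.

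By Lemma 2, $R\rhd(\lambda x{:}A.M)@_\ell N$. By conversion and context conversion, the latter term satisfies the premises of the β-axiom. It is rigid, so $R\rhd M[N]$.

For $\pi_i^{\ell_2}(M_1,M_2)_{\ell_1}$, replace both families by a common $\ell$ in the same way and apply the projection axiom. □

A *labelling* of an unlabelled term $M$ is a term $M'$ with $|M'|=M$, and similarly for contexts. The treatment of non-unique types in the next lemma follows Siles and Herbelin [SH12].

**Lemma 15 (Coherence)** *If two labellings $M_1,M_2$ of a pure term $M$ are typable in the same labelled context, then $M_1\rhd R$ and $M_2\rhd R$ for some $R$.*

**Proof:** By induction on $M$. If $M$ is not an elimination, apply the induction hypothesis to its immediate subterms and use Lemma 2. At a binder we treat the domains first. They are then related by $\cong$, so the bodies are typable in a common context.

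Suppose $M_i=P_i@_{\ell_i}N_i$. The induction hypothesis gives $P$ and $N$ with $M_i\rhd P@_{\ell_i}N$. The term $P$ has both types $\Pi\ell_i$, so by inversion and Lemma 13 it is an abstraction or is rigid. If it is an abstraction, both applications have the same contractum, and Lemma 14 applies. If it is rigid, then $\Pi\ell_1\cong\Pi\ell_2$. We take $\ell$ from Lemma 13 and put $R=P@_\ell N$.

Projections are treated in the same way, except that $P$ is always rigid. □

**Lemma 16 (Lifting)** *Every valid pure context has a valid labelling. If $\Gamma\vdash J$ is a derivable pure typing or equality judgment and $\Gamma'$ is any valid labelling of $\Gamma$, then $\Gamma'\vdash J'$ for some labelling $J'$ of $J$.*

**Proof:** Coherence has two consequences.

- (i) Two types that label the same pure term are related by $\cong$. They are either the same sort or both sorted.
- (ii) Two labellings of the same pure term that share a type are equal at that type.

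We prove the second assertion by induction on the derivation. Lift the premises on $\ell$ first, if there are any, extending $\Gamma'$ by the lifted domain. Their types are sorts, which have only one labelling. Then lift the remaining premises from left to right. Each arrives with some labelling of its type, and (i) converts this to the labelling the rule requires. The required labelling is a type by the premises already lifted and substitution.

For transitivity, (ii) connects the two labellings of the middle term. For the congruence rule of an elimination, use reflexivity on the label. In each case the labelled rule now applies.

The first assertion follows from the second by induction on the length of the context. □

From now on, judgments belong to the pure theory unless stated otherwise.

**Corollary 17 (Completeness)**

1. *If $\Gamma\vdash M:A$, then $[\![A]\!]_\Gamma\langle[\![M]\!]_\Gamma\rangle\approx[\![M]\!]_\Gamma$.*
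2. *If $\Gamma\vdash M=N:A$, then $[\![M]\!]_\Gamma\approx[\![N]\!]_\Gamma$.*

**Proof:** Part (1) is a (sort) step if $A$ is a sort. In all other cases, lift the judgment, apply Theorem 12, and delete the labels. Deletion commutes with the translation, and maps each step to a step or an identity. □

## 5 Soundness

**Theorem 18 (Soundness)** *If $\Gamma\vdash M:A$ and $[\![M]\!]_\Gamma\to^*Z$, then $\Gamma\vdash M=Z^-:A$.*

**Proof:** Lift the typing to $\Gamma'\vdash M':A'$. By Lemma 9(2), $M'\rhd[\![M']\!]_{\Gamma'}$, and the latter term is a labelling of $[\![M]\!]_\Gamma$. Labels never prevent a rule from applying, so the given reduction lifts to $[\![M']\!]_{\Gamma'}\to^*Z'$ with $|Z'|=Z$. Lemma 14 gives $\Gamma'\vdash M'=Z':A'$. Now apply Lemma 8. □

**Theorem 19 (Church–Rosser Theorem for Definitional Equality)** *Let $\Gamma\vdash M:A$ and $\Gamma\vdash N:A$. The following are equivalent.*

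1. $\Gamma\vdash M=N:A$.
2. $[\![M]\!]_\Gamma\approx[\![N]\!]_\Gamma$.
3. *$[\![M]\!]_\Gamma$ and $[\![N]\!]_\Gamma$ have a common reduct.*

**Proof:** Corollary 17 takes (1) to (2), and Theorem 6 takes (2) to (3). Given a common reduct $Z$, Theorem 18 yields $M=Z^-:A$ and $N=Z^-:A$. □

**Corollary 20 (Types and Conservativity)**

1. *If $D$ is a type and $[\![D]\!]_\Gamma\to^*Z$, then $D\cong Z^-$. For types $D$ and $E$, we have $D\cong E$ iff $[\![D]\!]_\Gamma\approx[\![E]\!]_\Gamma$.*
2. *Distinct sorts, $\mathbf 1$, Π-types and Σ-types are pairwise unrelated by $\cong$. If $Q\ell\cong Q\ell'$ are types, then $\Gamma\vdash A\cong A'$ and $\Gamma,x{:}A\vdash B\cong B'$.*
3. *Let $\Gamma\vdash M:A$ and $\Gamma\vdash N:A$. If $M$ and $N$ are equal in $\Gamma$ at some type, in some larger specification, then $\Gamma\vdash M=N:A$ in the given one.*

**Proof:** In (1), the first assertion is Theorem 18 if $D$ is sorted, and $Z=D$ if $D$ is a sort. The second follows by completeness and confluence. For (2), take a common reduct of the translations and apply (1) to its components. For (3), note that conditions (2) and (3) of Theorem 19 mention neither the type nor the axioms and rules of the specification, and that reduction introduces no new sorts. □

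For Type : Type, part (2) is due to Carneiro et al. [CCF+26].

## 6 Untyped Conversion and Strengthening

Let $\vdash^u$ be the system with the typing rules of Section 2.2, no equality judgment, and the conversion rule

$$\frac{\Gamma\vdash^uM:A\qquad\Gamma\vdash^uB:s\qquad[\![A]\!]_\Gamma\approx[\![B]\!]_\Gamma}{\Gamma\vdash^uM:B}.$$

The conversion in the last premise may pass through arbitrary raw terms.

**Theorem 21 (Untyped Presentation)** *$\Gamma\vdash M:A$ iff $\Gamma\vdash^uM:A$.*

**Proof:** From right to left we use induction, with validity and Corollary 20(1) for conversion. It follows that the last premise of the new rule can be replaced by $\Gamma\vdash A\cong B$ without changing $\vdash^u$. In that form the premise is stable under the operations of Lemma 1. The usual inductions then give weakening and substitution for $\vdash^u$, and context conversion to a declaration that is sorted in $\vdash^u$.

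From left to right we use induction, proving simultaneously that $\Gamma\vdash M=N:A$ implies $\Gamma\vdash^uM:A$ and $\Gamma\vdash^uN:A$. For the two conversion rules, this supplies the premise $\Gamma\vdash^uB:s$.

For congruences and axioms we repeat the proof of validity. The required instances of $\cong$ already hold in the pure theory, so we need only check that each target of a conversion is sorted in $\vdash^u$. Each target is a component of a family in the premises, a well-typed instance of such a component, or the corresponding Π- or Σ-type. All of these are sorted by the induction hypothesis and substitution. □

Strengthening is difficult because a derivation may use a variable that its conclusion does not mention. Theorem 19 removes this difficulty for equality, since reduction creates no free variables. For typing we must also keep track of sorts, as in van Benthem Jutting's theorem for β [Jut93].

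In the next two lemmas, $\Gamma^+=\Gamma_1,z{:}C,\Gamma_2$ and $\Gamma=\Gamma_1,\Gamma_2$ are both valid. A term without $z$ has the same translation in both.

**Lemma 22 (Descent)** *Let $D$ be a type in $\Gamma$, and suppose $\Gamma^+\vdash D\cong E$.*

1. *If $E$ is a type in $\Gamma$, then $\Gamma\vdash D\cong E$.*
2. *If $E=Q\ell$, then $\Gamma\vdash D\cong Q\ell'$ for some $\ell'$ with $\Gamma^+\vdash A\cong A'$ and $\Gamma^+,x{:}A\vdash B\cong B'$.*
3. *If $\Gamma^+\vdash E:s$, then $\Gamma\vdash D\cong D_0$ for some $D_0$ with $\Gamma\vdash D_0:s$.*

**Proof:** Part (1) follows from Corollary 20(1). For (2), take a common reduct $Z$ of the two translations and put $Q\ell'=Z^-$. Apply Corollary 20(1) to $D$ in $\Gamma$, and to the components of $E$ in $\Gamma^+$.

For (3), suppose first that $D$ is a sort. Then $[\![E]\!]\to^*D$, so $\Gamma^+\vdash D:s$. By inversion and Corollary 20(2), $(D,s)$ is an axiom, and we take $D_0=D$.

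Otherwise $D$ is sorted, and we pass to the labelled theory. Label $\Gamma$, and extend this to a valid labelling of $\Gamma^+$ by lifting $C$ and weakening. Lift the typings of $D$ and $E$ and the equations between them, connecting the results by coherence. We keep the same names. Let $Z$ be a common reduct of the two translations. By Lemmas 9 and 14, $\Gamma\vdash D\rhd Z$ and $\Gamma^+\vdash Z:s$. We may take $D_0=Z^-$ once we prove the following claim.

*If a labelled term $Z$ is typable in $\Gamma$ and $\Gamma^+\vdash Z:s$, then $\Gamma\vdash Z:s$.*

We argue by induction on $Z$, using inversion and Lemma 13. The term $Z$ cannot be an abstraction. If it is a sort or $\mathbf 1$, its typing does not depend on the context. If it is $Q\ell$, apply the induction hypothesis to both components.

Finally, let $Z$ be rigid with $\Gamma\vdash Z:T$. Then $\Gamma^+\vdash T\cong s$. Either $T$ is $s$, or $T$ is sorted in $\Gamma$ and $[\![T]\!]\to^*s$ by Theorem 12. In the latter case $\Gamma\vdash T\rhd s$, by Lemmas 9 and 14. □

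**Lemma 23 (Strengthening the Subject)** *If $\Gamma^+\vdash M:E$ and $z$ is not free in $M$, then $\Gamma\vdash M:D$ for some $D$ with $\Gamma^+\vdash D\cong E$. If $E$ is a type in $\Gamma$, then $\Gamma\vdash M:E$.*

**Proof:** The second assertion follows from the first by Lemma 22(1). We prove the first by induction on $M$, using inversion. Variables and constants are immediate.

**Case:** $Q\ell$ and pairs. Apply the second assertion to the premises from left to right.

**Case:** $\lambda x{:}A.P$, with $A:s_1$, $B:s_2$ and $P:B$. The induction hypothesis gives $\Gamma\vdash A:s_1$, and a type of $P$ in $\Gamma,x{:}A$ that is $\cong B$ in $\Gamma^+,x{:}A$. By Lemma 22(3) we can choose this type $B_0$ to have sort $s_2$. Then $\Gamma\vdash\lambda x{:}A.P:\Pi x{:}A.B_0$. By Theorem 19, $\Gamma^+,x{:}A\vdash B_0=B:s_2$, so the two products are equal in $\Gamma^+$.

**Case:** $P\,N$, with $P:\Pi\ell$ and $N:A$. The induction hypothesis and Lemma 22(2) give $\Gamma\vdash P:\Pi\ell'$. Since $\Gamma^+\vdash N:A'$ and $A'$ is sorted in $\Gamma$, we get $\Gamma\vdash N:A'$. Hence $\Gamma\vdash P\,N:B'[N]$, and $\Gamma^+\vdash B'[N]\cong B[N]$ by substitution.

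**Case:** Projections. Use Lemma 22(2) in the same way. □

**Theorem 24 (Strengthening)** *If $\Gamma_1,z{:}C,\Gamma_2\vdash J$, where $J$ is a typing or an equation and $z$ is not free in $\Gamma_2$ or $J$, then $\Gamma_1,\Gamma_2\vdash J$.*

**Proof:** The smaller context is valid, by induction on $\Gamma_2$ and Lemma 23. The same lemma shows that the type in $J$ remains a type there, and then that the subjects of $J$ retain this type. For an equation, the translations of its two sides are unchanged, so Theorem 19 applies. □

**Corollary 25 (Subject Reduction for βη)** *If $\Gamma\vdash M:T$ and $M$ reduces to $N$ by $(\beta)$, $(\pi)$, or η-contraction of functions, then $\Gamma\vdash M=N:T$.*

**Proof:** For $(\beta)$ and $(\pi)$, lift the typing, apply Lemma 14, and erase.

For η, Lemma 2 reduces the claim to $M=\lambda x{:}A.\,P\,x$ with $x$ not free in $P$. By inversion, $T\cong\Pi\ell$ with $\Gamma\vdash_\Pi\ell$ and $\Gamma,x{:}A\vdash P\,x:B$. Invert once more, and apply Lemmas 23 and 22 to remove $x$ from the typing of $P$. This gives $\Gamma\vdash P:\Pi\ell'$, with $\Gamma\vdash A\cong A'$ and $\Gamma,x{:}A\vdash B\cong B'$. By completeness and Lemma 7, the translations of $\Pi\ell$ and $\Pi\ell'$ are convertible. So $P:\Pi\ell$ by Corollary 20(1), and the η-law applies. □

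## 7 Decidability for Normalizing Systems

We return to the question of Harper and Pfenning. Inversion principles are known to suffice for the correctness of type-directed comparison, with normalization needed only for termination [Len25]. Here the remaining principle can be read off from confluence.

A term is *neutral* if it has the form $x\,e_1\cdots e_k$, where each $e_i$ is an argument or a projection. A *base type* is a sort or a neutral type.

**Lemma 26 (Neutral Terms)** *Suppose two neutral terms have base types and convertible translations. Then they have the same head and the same pattern of eliminations, and corresponding arguments have convertible translations. No neutral type is $\cong$ to a sort, to $\mathbf 1$, or to a type $Q\ell$.*

**Proof:** For $M=x\,e_1\cdots e_k$ put $h=x\,\bar e_1\cdots\bar e_k$, with a bare head. We show by induction on $k$ that $M:T$ implies $\bar M\approx\bar T\langle h\rangle$. For $k=0$ this follows from inversion and completeness. For a further argument $N$, Corollary 17(1) and Lemma 7 give

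$$(\Pi\bar\ell)\langle h\rangle\ \bar N\ \to^*\ \bar B[\bar A\langle\bar N\rangle]\langle h\ \bar A\langle\bar N\rangle\rangle\ \approx\ \overline{B[N]}\langle h\,\bar N\rangle .$$

For projections use $(\Sigma)$ and $(\pi)$, applying the result for $\pi_1$ in the case of $\pi_2$.

If $T$ is a sort, then $\bar M\approx h$, and $h$ reduces only inside its arguments. By confluence this proves the last assertion. It also shows that, for neutral $T$, no reduct of $\bar T$ can trigger a computation rule. In that case every reduct of $\bar T\langle h\rangle$ consists of expanders around a reduct of $h$. Comparing a common reduct gives the first assertion. □

**Theorem 27 (Decidability)** *Suppose every typable term has a normal form for $(\beta)$ and $(\pi)$. Then, given $\Gamma\vdash M:T$ and $\Gamma\vdash N:T$, it is decidable whether $\Gamma\vdash M=N:T$.*

**Proof:** We decide whether $\bar M\approx\bar N$. We also allow inputs in which $M$ and $N$ have two different sorts as their types. By Corollary 25 we may normalize $M$, $N$ and $T$. By Corollary 20(2), a typable normal elimination is neutral, so one of the following cases applies.

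1. If $T=\Pi\ell$, compare $M\,x$ and $N\,x$ at $B$.
2. If $T=\Sigma\ell$, compare the first projections at $A$. If they are equal, compare the second projections at $B[\pi_1M]$.
3. If $T=\mathbf 1$, succeed.
4. If $T$ is a base type, each term is neutral, a sort, $\mathbf 1$, or of the form $Q\ell$. Fail unless they have the same former, or the same head and pattern of eliminations. Otherwise compare components from left to right, skipping identical ones.

Cases 1–3 are correct by the η-laws. Case 4 is correct by Lemma 26 and Corollary 20. The types of arguments are computed from the type of the head. By injectivity, corresponding arguments share a type once the earlier ones are known to be equal.

Cases 1 and 2 cannot repeat forever. While $M$ is an abstraction or a pair, they pass to a subterm of $M$. Once $M$ is neutral, they decrease the number of Π- and Σ-nodes reachable from the root of $T$ through such nodes. Substituting a neutral term preserves both this number and normality.

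When case 4 is reached, each component is a variable or a proper subterm of the corresponding original normal term. So the total number of non-variable nodes decreases, unless both original terms were variables. In that case all corresponding components are identical and no further call is made. □

The hypothesis holds, for example, for the Calculus of Constructions with βη-equality [Geu93], where decidability was already known from normalization and confluence. Theorem 27 also covers non-functional systems, dependent pairs and the unit type.

## 8 Conclusions

Definitional equality with the η-laws for functions, pairs and the unit type is convertibility in a confluent untyped calculus, for every pure type system. Untyped conversion, strengthening and subject reduction follow from this without normalization. Of the two obstacles named in [HP05], the instability of long forms is met by suspending expansions and allowing them to be copied. The early need for injectivity is met by guarding the two rules whose soundness depends on it.

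The theorem concerns the calculus of expanders. It does not settle whether ordinary βη-contraction is confluent on the well-typed terms of a non-normalizing system with judgmental equality and function types only. We have also not treated inductive types, cumulativity or proof irrelevance. Each would need its own rule for expanders and its own cases in Lemma 5 and Theorem 12, and cumulativity would also affect the coherence of labellings.
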